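\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eqD}{\stackrel{d}{=}}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Binom}{Binom}
\DeclareMathOperator{\Ber}{Bernoulli}
\DeclareMathOperator{\cut}{cut}

\title{A short proof of the consistency thresholds\\ for the planted bisection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planted bisection model, a random graph is drawn around a hidden
division of its vertices into two halves. Mossel, Neeman and Sly determined,
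for arbitrary sequences of edge probabilities, when this division can be
recovered exactly and when it can be recovered up to a vanishing fraction of
errors. We give a short, elementary proof of their theorem that treats all
densities at once. The main step is a union bound for the minimum bisection.
If every vertex agrees with a clear majority of its neighbors, then a set that
can be relabelled without increasing the cut must have an unusual pattern of
internal edges. These edges are independent of the ones that determine the
change in the cut, and the resulting gain carries the union bound through the
whole critical window.
\end{abstract}

\section{Introduction}

The planted bisection model hides two classes of $n$ vertices each in a random
graph. Two vertices are joined with probability $p_n$ if they are in the same
class and with probability $q_n$ otherwise. Statisticians know it as the
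simplest stochastic block model~\cite{HLL}. In computer science it was studied
by Dyer and Frieze~\cite{DF}, who showed that for fixed $p>q$ the hidden classes
form the minimum bisection with high probability.

Mossel, Neeman and Sly~\cite{MNS} found a condition on $p_n$ and $q_n$ that is
both necessary and sufficient for recovering the classes. To prove sufficiency
they analyze an algorithm with three stages: spectral clustering, a round of
voting on held-out vertices, and a final local correction. To prove necessity
they combine a covariance estimate with Harris's inequality. Both directions
need separate arguments for sparse and dense graphs.

Our contribution is a simpler proof of the same theorem, with no restriction on
$p_n$ and $q_n$. For exact recovery it consists of one first moment computation
and one second moment computation. All the binomial estimates that they need
come from a single change of measure, and no outside results are used beyond
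textbook inequalities.

\section{Definitions and results}

Let $V$ be a set of $2n$ vertices. A \emph{bisection} is a labelling
$\tau\in\{1,-1\}^V$ with $\sum_v\tau_v=0$. Given a graph on $V$, we write
$\cut(\tau)$ for the number of edges whose endpoints have different labels.

\begin{definition}[Planted bisection model]
We write $(G,\sigma)\sim\calG(2n,p,q)$ if $\sigma$ is a uniformly random
bisection and, given $\sigma$, the pairs $\{u,v\}$ are edges of $G$
independently, with probability $p$ when $\sigma_u=\sigma_v$ and $q$ otherwise.
\end{definition}

\begin{definition}[Strong and weak consistency]
For $\sigma,\tau\in\{1,-1\}^V$, put
$\Delta(\sigma,\tau)=1-\frac1{2n}|\sum_v\sigma_v\tau_v|$.
An \emph{estimator} is a map $\calA$ from graphs to labellings. For
$(G,\sigma)\sim\calG(2n,p_n,q_n)$, it is \emph{strongly consistent} if
$\Pr(\calA(G)=\pm\sigma)\to1$, and \emph{weakly consistent} if
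$\Delta(\sigma,\calA(G))\to0$ in probability.
\end{definition}

\begin{definition}
Put $P(n,p,q)=\Pr(Y\ge X)$, where $X\sim\Binom(n,\max\{p,q\})$ and
$Y\sim\Binom(n,\min\{p,q\})$ are independent.
\end{definition}

\begin{theorem}[Mossel, Neeman and Sly {\cite[Theorem 2.5]{MNS}}]\label{thm:main}
Let $p_n$ and $q_n$ be any sequences in $[0,1]$. The model $\calG(2n,p_n,q_n)$
admits
\begin{itemize}
\item a strongly consistent estimator if and only if $P(n,p_n,q_n)=o(n^{-1})$;
\item a weakly consistent estimator if and only if $P(n,p_n,q_n)\to0$.
\end{itemize}
\end{theorem}

\subsection{The argument}

For both positive statements, our estimator is a bisection with the smallest cut
(the largest, if $p_n<q_n$). It can fail only if flipping the labels on some set
$S$ gives a bisection as good as $\sigma$. Whether this happens depends only on
the edges \emph{leaving} $S$. A plain union bound over $S$ narrowly misses the
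threshold. However, if $P(n,p_n,q_n)=o(n^{-1})$, then with high probability
every vertex agrees with its neighbors by a certain margin. If the edges leaving
$S$ do not supply these margins, then the edges \emph{inside} $S$ must. This is
an independent event, and for small $S$ it is polynomially unlikely near the
threshold. The gain is so large that crude tail bounds suffice everywhere else.

For the converse we count pairs of oppositely labelled vertices that can be
exchanged, ignoring the possible edge between them. This deals with both classes
at once, and it makes no difference whether the two vertices are adjacent.

The proof is complete at the end of Section~\ref{sec:binomial}.
Theorem~\ref{thm:main} makes no claim about running time, but \cite{MNS} also
gives an algorithm that runs in almost linear time. We do not reprove that
separate result. The supplementary Section~\ref{sec:algorithm} shows that our
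method does give a polynomial-time algorithm.

\subsection{Parameters in terms of $p_n$ and $q_n$}\label{sec:parameters}

From now on we drop the subscripts from $p_n$ and $q_n$, take $n\ge3$, and assume
that
\[
0<q<p<1 .
\]
This loses nothing. Complementing the graph replaces $(p,q)$ by $(1-p,1-q)$ and
preserves $P(n,p,q)$, so for each $n$ we may suppose that $p\ge q$. We can then
make all the inequalities strict by moving $p$ and $q$ by at most $n^{-3}$. That
changes the law of $(G,\sigma)$ by $O(n^{-1})$ in total variation and changes
$P(n,p,q)$ by $O(n^{-2})$, so it affects none of the properties in
Theorem~\ref{thm:main}.

We will work with
\[
a=p(1-q),\qquad b=q(1-p),\qquad \theta=\sqrt{a/b}>1,\qquad h=\sqrt a-\sqrt b .
\]
The Cauchy--Schwarz inequality gives $\sqrt a+\sqrt b\le1$, and so
\begin{equation}\label{eq:h}
0<p-q=a-b\le h<1 .
\end{equation}
For orientation, the threshold for strong consistency lies at $nh^2\sim\log n$.

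\subsection{Relation to prior work}

As far as we know, \cite{MNS}, together with the erratum in its arXiv version,
contains the only earlier proof of the strong consistency statement for
arbitrary $p_n$ and $q_n$. We keep two of its ideas: a positive margin can be
upgraded to a larger one at the cost of a constant factor in probability, and
vertices without a positive margin can be found by the second moment method. Our
estimate on the edges inside $S$ takes the place of its analysis of the edges
near vertices with small margins.

The union bound over flipped sets, and the obstruction given by exchanging two
vertices, are used by Abbe, Bandeira and Hall~\cite{ABH} when $p$ and $q$ are
fixed multiples of $n^{-1}\log n$; see also the survey~\cite{Abbe}. In that
regime the threshold is also reached by semidefinite programming~\cite{HWX} and
by a plain spectral method~\cite{AFWZ}. Kleijn and van Waaij~\cite{KvW} carry
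the union bound as far as $n(\sqrt p-\sqrt q)^2-\log n\to\infty$, for
$p,q=O(n^{-1/2})$. When $p$ and $q$ are of order $n^{-1}\log n$, this misses the
true condition by a term $\frac12\log\log n$. Zhou and Li~\cite{ZL} obtain error
rates that capture such terms, using a multi-stage algorithm and assuming among
other things that the ratios of the edge probabilities are bounded.

The weak consistency threshold is due to Yun and Proutiere~\cite{YP}. Our proof
of that part follows familiar lines, close to those of Zhang and Zhou~\cite{ZZ}:
a union bound in one direction and Le Cam's two-point method in the other. The
change of measure in Section~\ref{sec:binomial} is Cram\'er's, and the lower
bound in Proposition~\ref{prop:tail} is a variant of one by Shannon, Gallager and
Berlekamp~\cite{SGB}. The steps that we believe to be new are
Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\section{Binomial probabilities and cuts}

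\subsection{Three binomial estimates}

Let $W_m$ be the difference $X-Y$ of independent variables $X\sim\Binom(m,p)$
and $Y\sim\Binom(m,q)$. It is a sum of $m$ independent steps, each equal to $1$
with probability $a$, to $-1$ with probability $b$, and to $0$ otherwise. We
abbreviate
\[
P_m=P(m,p,q)=\Pr(W_m\le0).
\]
The following estimates hold for every $m\ge1$. Their proofs, a few lines each,
are in Section~\ref{sec:binomial}.

\begin{proposition}\label{prop:tail}
If $x=mh^2/(1-h^2)$, then $\frac12e^{-x-\sqrt{2x}}\le P_m\le e^{-mh^2}$.
\end{proposition}

Take $m=n$. Along any subsequence with $nh^2\le\log n$ we have $x\sim nh^2$, so
the lower bound gives
\begin{align}
P_n\to0\quad&\Longrightarrow\quad nh^2\to\infty,\label{eq:weak-h}\\
nP_n\to0\quad&\Longrightarrow\quad
h\ge h_0:=\sqrt{0.99\,n^{-1}\log n}\ \text{ for all large $n$}.\label{eq:strong-h}
\end{align}

\begin{proposition}\label{prop:margin}
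Let $s=\lceil a/(2h)\rceil\ge1$. Then $\Pr(W_m<s)\le3P_m$.
\end{proposition}

\begin{proposition}\label{prop:step}
Let $f_m(z)=\Pr(W_m+z\le0)$. Then
\[
\E\big[f_m(W_1)^2\big]\le(2P_m)^2
\qquad\text{and}\qquad
\tfrac{1-h}2\,P_m\le P_{m+1}\le2P_m .
\]
\end{proposition}

\subsection{Margins and rivals}

Condition on $\sigma$. For $u\ne v$, let $A_{uv}$ be the indicator that $\{u,v\}$
is an edge. Let the diagonal entries $A_{vv}$ be additional independent
$\Ber(p)$ variables; these loops are used only in the analysis. For
$S,T\subseteq V$, define
\[
M(S,T)=\sum_{u\in S}\sum_{v\in T}\sigma_u\sigma_vA_{uv},
\]
and write $v$ for the set $\{v\}$. We call $M(v,V)$ the \emph{margin} of $v$.
Because of the loop, it has exactly the law of $W_n$.

A set is \emph{balanced of order $k$} if it contains $k$ vertices of each label.
Counting pairs, we see that if $T$ is balanced of order $k$ and disjoint from
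$S$, then $M(S,T)\eqD W_{k|S|}$.

Let $\sigma^S$ be $\sigma$ with the labels in $S$ flipped. Every bisection other
than $\pm\sigma$ has the form $\pm\sigma^S$ with $S$ balanced of order
$1\le k\le n/2$, and then $\Delta(\sigma,\pm\sigma^S)=2k/n$. The flip changes the
status of exactly the edges leaving $S$, so
\begin{equation}\label{eq:cut}
\cut(\sigma^S)-\cut(\sigma)=M(S,S^c)\eqD W_{2k(n-k)} .
\end{equation}

\begin{definition}
A \emph{rival} is a balanced set $S$ of order $1\le k\le n/2$ such that
$M(S,S^c)\le0$. We write $F$ for the event that a rival exists.
\end{definition}

Thus $F$ is the event that some bisection $\tau\ne\pm\sigma$ has
$\cut(\tau)\le\cut(\sigma)$. By Proposition~\ref{prop:tail},
\begin{equation}\label{eq:rivals}
\E\,\#\{\text{rivals of order $k$}\}=\binom nk^2P_{2k(n-k)}
\le\Big(\frac{en}k\,e^{-(n-k)h^2}\Big)^{2k}.
\end{equation}

\section{Sufficient conditions for consistency}\label{sec:sufficient}

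Let $\hat\sigma$ be a bisection with the smallest cut, with ties broken in any
way.

\subsection{Weak consistency}

Suppose that $P_n\to0$, and fix $\epsilon>0$. If
$\Delta(\sigma,\hat\sigma)\ge2\epsilon$, then there is a rival of order at least
$\epsilon n$. By~\eqref{eq:rivals}, this has probability at most
$\sum_{k\ge1}(e\epsilon^{-1}e^{-nh^2/2})^{2k}$, which tends to zero
by~\eqref{eq:weak-h}. Hence $\hat\sigma$ is weakly consistent.

\subsection{Strong consistency}

\begin{proposition}\label{prop:upper}
We have
\[
\Pr(F)\le6nP_n+2\sum_{1\le k\le n/2}
\Big(\frac{2e^3n^2}{k}\,h\,e^{-2(n-k)h^2}\Big)^k .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:margin}, all $2n$ margins are at least $s$, except with
probability at most $6nP_n$. When they are, every rival $S$ of order $k$
satisfies
\begin{equation}\label{eq:inside}
M(S,S)=\sum_{v\in S}M(v,V)-M(S,S^c)\ge2ks .
\end{equation}

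Fix a balanced set $S$ of order $k$. It contains $k(k-1)$ unordered pairs with
equal labels and $k^2$ with opposite labels. Let $Z$ be the sum of
$\sigma_u\sigma_vA_{uv}$ over all these pairs, and let $L_\pm$ be the number of
loops at the $k$ vertices of $S$ with label $\pm1$. Then
\[
M(S,S)=(Z+L_+)+(Z+L_-),
\]
and each of the two summands has the law of $W_{k^2}$. A walk that ends at height
at least $j$ has taken at least $j$ upward steps, so
\begin{equation}\label{eq:up}
\Pr(W_m\ge j)\le\binom mj a^j\le\Big(\frac{ema}j\Big)^j
\qquad\text{for integers }j\ge1 .
\end{equation}
Since $a/s\le2h$ and $s\ge1$, it follows that
\[
\Pr\big(M(S,S)\ge2ks\big)\le2\Pr(W_{k^2}\ge ks)
\le2\min\{1,(2ekh)^{ks}\}\le2(2ekh)^k .
\]
Now $M(S,S)$ is independent of $M(S,S^c)$. So the expected number of rivals of
order $k$ that satisfy~\eqref{eq:inside} is at most $2(2ekh)^k$ times the bound
in~\eqref{eq:rivals}. Summing over $k$ finishes the proof.
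\end{proof}

Suppose that $nP_n\to0$. For large $n$ we have $h\ge h_0$ by~\eqref{eq:strong-h},
and $he^{-2(n-k)h^2}$ is decreasing in $h$ on this range, because
$4(n-k)h_0^2\ge1$. The convexity of $t\mapsto n^t$ on $[0,1]$ gives
$n^{2k/n}\le1+2k\le3k$. Therefore
\[
\frac{n^2}k\,h\,e^{-2(n-k)h^2}\le h_0\,n^{0.02}\,\frac{n^{2k/n}}k
\le3h_0\,n^{0.02}\to0 ,
\]
uniformly in $k$. The sum in Proposition~\ref{prop:upper} is thus bounded by a
geometric series whose ratio tends to zero. Hence $\Pr(F)\to0$, and $\hat\sigma$
is strongly consistent.

\section{Necessary conditions for consistency}\label{sec:necessary}

Write $\Pr_\tau$ for probability conditioned on $\sigma=\tau$. All bisections
separate the same number of pairs, so for each graph $g$,
\begin{equation}\label{eq:likelihood}
\Pr\nolimits_\tau(G=g)=c(g)\,(b/a)^{\cut(\tau)},
\end{equation}
where $c(g)$ does not depend on $\tau$. In particular, a smaller cut means a
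larger likelihood.

For a balanced pair $S=\{u,w\}$, let $B_S$ be the event that $M(u,S^c)\le0$ and
$M(w,S^c)\le0$. On this event $S$ is a rival. The two variables are independent
copies of $W_{n-1}$, so
\begin{equation}\label{eq:pair}
\Pr\nolimits_\sigma(B_S)=P_{n-1}^2 .
\end{equation}

\subsection{Strong consistency}

\begin{lemma}\label{lem:bayes}
Every estimator satisfies $\Pr(\calA(G)\ne\pm\sigma)\ge\frac12\Pr(F)$.
\end{lemma}

\begin{proof}
Fix a graph $g$. The event $F\cap\{G=g,\ \sigma=\pm\calA(g)\}$ is empty unless
$\calA(g)$ is a bisection and some bisection $\tau\ne\pm\calA(g)$ has a cut that
is no larger. In that case, by~\eqref{eq:likelihood}, its probability is at most
\[
\Pr(G=g,\ \sigma=\pm\tau)\le\Pr(G=g,\ \sigma\ne\pm\calA(g)).
\]
Summing over $g$ gives
$\Pr(F,\ \calA(G)=\pm\sigma)\le\Pr(\calA(G)\ne\pm\sigma)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
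We have
\[
\Pr(F)\ge\Big(\frac{1-h}2\Big)^4\Big(\frac{nP_n}{8+4nP_n}\Big)^2 .
\]
\end{proposition}

\begin{proof}
Condition on $\sigma$, and put $f=f_{n-2}$ and $y=2P_{n-2}$. We claim that any
two balanced pairs $S$ and $S'$ satisfy
\begin{equation}\label{eq:two-pairs}
\Pr(B_S\cap B_{S'})\le y^{|S\cup S'|} .
\end{equation}
Choose a balanced set $T\supseteq S\cup S'$ of order two. Let
$z_v=M(v,T\setminus S)$ for $v\in S$, and let $z_v=M(v,T\setminus S')$ for
$v\in S'\setminus S$. Each $z_v$ has the law of $W_1$. On $B_S\cap B_{S'}$ we
have $M(v,T^c)+z_v\le0$ for all $v\in S\cup S'$. The variables $M(v,T^c)$ for
$v\in T$ are copies of $W_{n-2}$, independent of each other and of the edges
inside $T$. Conditioning on those edges gives
\[
\Pr(B_S\cap B_{S'})\le
\E\Big[\prod_{v\in S}f(z_v)\prod_{v\in S'\setminus S}f(z_v)\Big].
\]
Within each of the two products the $z_v$ are independent, since they involve
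disjoint sets of pairs. By Proposition~\ref{prop:step}, the products have $L^2$
norms at most $y^{|S|}$ and $y^{|S'\setminus S|}$. The Cauchy--Schwarz inequality
now gives~\eqref{eq:two-pairs}.

Let $N$ be the number of balanced pairs $S$ for which $B_S$ occurs, and let
$\mu=nP_{n-2}$. By~\eqref{eq:pair} and Proposition~\ref{prop:step},
$\E N=n^2P_{n-1}^2\ge(\frac{1-h}2)^2\mu^2$. The sum of~\eqref{eq:two-pairs} over
$S$ and $S'$ factors over the two labels, giving
\[
\E N^2\le\big(ny+n(n-1)y^2\big)^2\le(2\mu+4\mu^2)^2 .
\]
Hence
\[
\Pr(F)\ge\Pr(N>0)\ge\frac{(\E N)^2}{\E N^2}
\ge\Big(\frac{1-h}2\Big)^4\Big(\frac{\mu}{2+4\mu}\Big)^2 .
\]
The right side increases with $\mu$, and $\mu\ge nP_n/4$ by
Proposition~\ref{prop:step}.
\end{proof}

Suppose that $nP_n\ge\epsilon>0$ along a subsequence. Since $P_n\le e^{-nh^2}$,
we have $h\to0$ along it, and so $\Pr(F)$ stays bounded away from zero. By
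Lemma~\ref{lem:bayes}, no estimator is strongly consistent.

\subsection{Weak consistency}

Since $0\le\Delta\le1$, a weakly consistent estimator has
$\E\Delta(\sigma,\calA(G))\to0$. The next lemma shows that this forces
$P_n\to0$.

\begin{lemma}
Every estimator satisfies $\E\Delta(\sigma,\calA(G))\ge P_n^2/16$.
\end{lemma}

\begin{proof}
For $u\ne v$, let $H_{uv}$ be the event that
$\calA(G)_u\calA(G)_v\ne\sigma_u\sigma_v$. Fix a third vertex $w$. More than half
of all bisections $\tau$ have $\tau_u\ne\tau_w$, and exchanging the labels of $u$
and $w$ splits these into pairs $\{\tau,\tau'\}$. Since
$\tau'_u\tau'_v=-\tau_u\tau_v$, on every graph the estimator is wrong about this
product for exactly one of $\tau$ and $\tau'$. Therefore
\begin{align*}
\Pr\nolimits_\tau(H_{uv})+\Pr\nolimits_{\tau'}(H_{uv})
&\ge\sum_g\min\{\Pr\nolimits_\tau(G=g),\Pr\nolimits_{\tau'}(G=g)\}\\
&\ge\Pr\nolimits_\tau\big(\cut(\tau')\le\cut(\tau)\big)\ge P_{n-1}^2\ge P_n^2/4,
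\end{align*}
by~\eqref{eq:likelihood}, \eqref{eq:pair} and Proposition~\ref{prop:step}.
Averaging over $\tau$ gives $\Pr(H_{uv})\ge P_n^2/16$.

The labelling $\calA(G)$ differs from the nearer of $\pm\sigma$ at
$d=n\Delta(\sigma,\calA(G))$ vertices. So the fraction of pairs $\{u,v\}$ for
which $H_{uv}$ occurs is $d(2n-d)/\binom{2n}2\le d/n=\Delta(\sigma,\calA(G))$.
Taking expectations proves the lemma.
\end{proof}

\section{Proofs of the binomial estimates}\label{sec:binomial}

Put
\[
\rho=1-h^2=\Big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big)^2
\qquad\text{and}\qquad r=\sqrt{pq/\rho}.
\]
Let $\tW_m$ be the difference of two independent $\Binom(m,r)$ variables. Its
steps take each of the values $\pm1$ with probability $r(1-r)=\sqrt{ab}/\rho$,
and the value $0$ with probability $(1-a-b)/\rho$. This verifies the identity
\begin{equation}\label{eq:tilt}
\Pr(W_m=j)=\rho^m\,\theta^j\,\Pr(\tW_m=j)
\end{equation}
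for $m=1$, and the general case follows by convolution.

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By~\eqref{eq:tilt},
$P_m=\rho^m\,\E[\theta^{\tW_m};\,\tW_m\le0]\le\rho^m\le e^{-mh^2}$.
For the lower bound, the symmetry of $\tW_m$ and Jensen's inequality give
\[
P_m\ge\tfrac12\rho^m\,\E\,\theta^{-|\tW_m|}
\ge\tfrac12\rho^m\exp\big(-\E|\tW_m|\,\log\theta\big).
\]
Here $(\E|\tW_m|)^2\le\E\tW_m^2=2m\sqrt{ab}/\rho$ and
$\log\theta\le\theta^{1/2}-\theta^{-1/2}=h(ab)^{-1/4}$, so
$\E|\tW_m|\log\theta\le\sqrt{2x}$. Finally,
$\rho^{-m}=(1+h^2/\rho)^m\le e^x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
An integer $1\le j<s$ satisfies $j<a/(2h)$. Bernoulli's inequality
and~\eqref{eq:h} then give $(b/a)^j\ge1-j(a-b)/a\ge\frac12$. By~\eqref{eq:tilt}
and the symmetry of $\tW_m$,
\[
\Pr(W_m=j)=(a/b)^j\Pr(W_m=-j)\le2\Pr(W_m=-j).
\]
Summing over $j$ shows that $\Pr(0<W_m<s)\le2P_m$.
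\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\pi_j=\Pr(\Binom(m,r)=j)$. By the Cauchy--Schwarz inequality,
$\Pr(\tW_m=1)=\sum_j\pi_j\pi_{j+1}\le\sum_j\pi_j^2=\Pr(\tW_m=0)$.
So~\eqref{eq:tilt} gives $\Pr(W_m=1)\le\theta\Pr(W_m=0)\le\theta P_m$, and hence
\[
f_m(z)\le P_m\big(1+\theta\,\mathbf 1_{\{z=-1\}}\big)
\qquad\text{for }z\in\{-1,0,1\}.
\]
The $L^2$ norm of $f_m(W_1)$ is therefore at most
$P_m(1+\theta\sqrt b)=P_m(1+\sqrt a)\le2P_m$. In particular,
$P_{m+1}=\E f_m(W_1)\le2P_m$. On the other hand,
$P_{m+1}\ge\Pr(W_1\le0)P_m=(1-a)P_m$, and $2a=(a+b)+(a-b)\le1+h$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Supplement: a polynomial-time algorithm}\label{sec:algorithm}

Nothing in this section is needed for Theorem~\ref{thm:main}. We show that the
idea behind Proposition~\ref{prop:upper} also rules out local minima near
$\sigma$, so that hill-climbing (studied for this model in~\cite{CI}) succeeds
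from the usual spectral guess. We keep the reduction of
Section~\ref{sec:parameters}. The letter $C$ denotes absolute constants, and
``a.a.s.'' means with probability tending to one.

The algorithm takes a top eigenvector of $A_0-\frac{p+q}2\mathbf 1\mathbf 1^T$,
where $A_0$ is the adjacency matrix of $G$, and gives the label $1$ to its $n$
largest coordinates. It then exchanges two oppositely labelled vertices whenever
this reduces the cut. It stops after at most $|E(G)|$ exchanges.

Besides Bernstein's inequality, we use one outside
result~\cite[Corollary 3.12 and Remark 3.13]{BvH}. Let $R$ be a symmetric
$m\times m$ matrix whose entries on and above the diagonal are independent,
centered, bounded by $1$ in absolute value, and of variance at most $\nu$. Then
$\Pr(\|R\|\ge C\sqrt{m\nu}+t)\le me^{-t^2/C}$ for all $t\ge0$.

\begin{proposition}
If $nP_n\to0$, then this algorithm is strongly consistent.
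\end{proposition}

\begin{proof}
We use $h\ge h_0$, $a\ge h^2$ and $p-q\ge h\sqrt a$. Let $\epsilon>0$ be a small
absolute constant.

\emph{The initial guess.} We have
$A_0-\frac{p+q}2\mathbf 1\mathbf 1^T+pI=\frac{p-q}2\sigma\sigma^T+R$, with $R$ as
above and $\nu=a$. So a.a.s.\ $\|R\|\le C\sqrt{na}=o(n(p-q))$. Let $\xi$ be the
top eigenvector, scaled so that $\|\xi\|^2=2n$. Comparing the quadratic form at
$\xi$ and at $\sigma$ gives
$\langle\xi,\sigma\rangle^2\ge4n^2-8n\|R\|/(p-q)$. Hence
$\|\xi-\sigma\|=o(\sqrt n)$, after replacing $\sigma$ by $-\sigma$ if necessary.
The initial guess is a bisection nearest to $\xi$, so it equals $\sigma^S$ with
$S$ of order $o(n)$.

\emph{The search stays close.} By~\eqref{eq:cut} and Bernstein's inequality, a
balanced set $S$ of order $k$ satisfies
\[
|M(S,S^c)-2k(n-k)(p-q)|\le\tfrac\epsilon3n^2(p-q)
\]
except with probability $2e^{-\epsilon^2n^2h^2/C}=o(4^{-n})$. So a.a.s.\ this
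holds for all balanced $S$. Then every $\sigma^S$ with $S$ of order
$\lceil\epsilon n\rceil$ has a larger cut than the initial guess. An exchange
changes the order by at most one, so the algorithm stops at some $\sigma^S$ with
$S$ of order at most $\epsilon n$.

\emph{There are no false stopping points.} Fix a balanced set $S$ of order
$1\le k\le\epsilon n$, and split it into balanced pairs $S_1,\dots,S_k$. Put
$D=\sum_iM(S_i,S\setminus S_i)\eqD2W_{k(k-1)}$. Exchanging the pair $S_i$ in
$\sigma^S$ changes the cut by $M(S_i,S\setminus S_i)-M(S_i,S^c)$. So if the
algorithm stops at $\sigma^S$, then $M(S,S^c)\le D$. If also all margins are at
least $s$, as they are a.a.s., then the event $J=\{D+M(S,S)\ge2ks\}$ occurs. On
$J$, one of $D/2$, $Z+L_+$ and $Z+L_-$ is at least $\lceil ks/2\rceil$, and
so~\eqref{eq:up} gives $\Pr(J)\le3(4ekh)^{k/2}$.

Let $\phi=\min\{\theta,200\}$. Since $b\le a/\phi^2$ and $h^2=a(1-1/\theta)^2$,
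\begin{align*}
\E\phi^{-W_1}&\le1-a(1-1/\phi)^2\le1-0.99h^2,\\
\E\phi^{4W_1}&\le1+a(\phi^4-1)(1-\theta^{-6})\le1+Ch^2 .
\end{align*}
Both $D$ and $J$ are determined by the edges and loops inside $S$. By Markov's
inequality, independence and the Cauchy--Schwarz inequality,
\[
\Pr\big(M(S,S^c)\le D,\ J\big)
\le\E\phi^{-M(S,S^c)}\,\big(\E\phi^{2D}\big)^{1/2}\Pr(J)^{1/2}
\le2e^{-1.97knh^2}(4ekh)^{k/4},
\]
provided that $\epsilon$ is small enough. The sum over all such $S$ is at most
$2\sum_{k\ge1}(Cn^2h^{1/4}e^{-1.97nh^2})^k$. For $h\ge h_0$ the ratio of this
series is at most $Cn^{0.05}h_0^{1/4}\to0$. So a.a.s.\ the algorithm stops at
$\sigma$.
\end{proof}

\end{document}
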